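\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}
\usepackage{enumitem}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dlt}{\delta}
\newcommand{\prt}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\kp}{\kappa}
\newcommand{\lbd}{\lambda}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\prf}{\noindent{\it Proof.} }
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large{\bf Superfluid Solids with Arbitrarily Sparse Nets of Defects}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\begin{abstract}
A solid is considered in which the superfluid phase, described by the XY model,
lives on a random net of defects. For a cubic polycrystal whose boundaries are
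superfluid with probability greater than one half, off-diagonal order and
superfluidity are proved below a temperature that does not depend on the grain
size. For a random net of tubes of width $w$ and length $L$, the transition
temperature is proved to be of order $w/L$ at every concentration above the
percolation threshold.
\end{abstract}

\vskip 5mm

{\parindent=0pt
{\bf Keywords}: superfluid solid; grain boundaries; dislocation net;
off-diagonal order; transition temperature; vortices}

\section{Introduction}

The question of whether a rigid body can carry a frictionless flow goes back to
Andreev and Lifshitz \cite{AL}, Chester \cite{Ch}, and Leggett \cite{Le}. Half a
century of work on solid $^4$He, reviewed by Yukalov \cite{Yu}, has moved attention
from the lattice to its defects. Simulations find no superfluidity in the ideal
crystal \cite{CB}, but they do find it in grain boundaries \cite{Po} and in screw
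dislocations \cite{Bo}. The review \cite{Yu} concludes that a superflow can appear
when the disordered regions join into a net. The heterophase theory presented there
averages over the positions of these regions, and it does not tell at what
temperature a given net becomes coherent.

The difficulty is that neither a line nor a plane has long-range phase order at
positive temperature. Order has to be produced by the connections, and these become
rare as the crystal improves. For dislocations, Shevchenko estimated that the
transition temperature falls as the inverse length of the segments \cite{Sh,FS09}.
For surfaces one expects it to stay on the Berezinskii-Kosterlitz-Thouless (BKT)
scale. This expectation rests on vortex arguments for films in porous media
\cite{MG} and on finite-size calculations for grain boundaries \cite{Ga}. Dense
random nets of lines and planes have also been simulated \cite{MWT}.

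Rigorously, the XY model is known to have a BKT phase in the plane \cite{FS} and
long-range order in three dimensions \cite{FSS,GS}. The closest results to the
present ones are those of Dario and Garban \cite{DG}, extended in \cite{DEG}, who
proved long-range order on supercritical percolation clusters. These theorems treat
a fixed geometry. They do not give a temperature that remains positive when the net
is made sparse.

The aim of the present paper is to prove such a uniform result, and to find how the
transition temperature passes from the law for lines to the law for surfaces. The
proof follows the strategy of Fr\"ohlich and Spencer \cite{FS}: vortices are grouped
into neutral clusters, scale by scale, and a spin wave is then led around them.
Their trigonometric expansion is replaced here by an averaging of positive weights,
which also works on branched surfaces with holes.

\section{What is a superfluid net}

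Take the periodic cubic lattice $(\mathbb Z/\Lambda\mathbb Z)^3$ and divide it into
cubes of integer side $w$. The $w\times w$ squares bounding these cubes are called
{\it faces}, the sides of the faces are {\it seams}, and their vertices are
{\it corners}. A {\it net} is any set of faces. Its sites, links, and plaquettes are
the vertices, unit edges, and unit squares of the lattice lying in these faces. A
link or a plaquette is located at its center.

The crystal between the faces is rigid and insulating. As in \cite{MWT}, the
superfluid is described by phases $\theta_x$ on the sites of the net, with the
Hamiltonian
\be
\label{1}
H=-J\sum_{\text{links }xy}\cos(\theta_x-\theta_y)\;,\qquad \kp\equiv J/T\;.
\ee
Off-diagonal order is measured by $G(x,y)=\langle\cos(\theta_x-\theta_y)\rangle$.
Superfluidity is measured by the helicity modulus $\Upsilon$, which is proportional
to the superfluid density: a small twist $\varphi$ of the boundary condition along
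the first axis costs the free energy $\Upsilon\Lambda\varphi^2/2$. The net is
quenched, and a bar denotes the average over nets. The transition temperature $T_c$
is the supremum of those $T$ for which
$$
\limsup_{\Lambda\to\infty}\;\Lambda^{-6}\;\overline{\sum_{x,y}G(x,y)}>0\;.
$$
The letters $c,C$ stand for positive absolute constants that may change from line to
line, and $c_p$ depends only on a probability $p$. Two families of nets are of
special interest.

\begin{enumerate}[label=(\roman*)]
\item
{\it Polycrystal.} The cubes are grains of size $L=w$. Each face belongs to the net
independently with probability $p$.
\item
{\it Tubular net.} Let $L\ge2w$ be a multiple of $w$. The net contains the surfaces
of the junction cubes $[0,w]^3+L\mathbb Z^3$. Each pair of neighboring junctions is
joined, independently with probability $p$, by the four walls of a straight tube of
cross-section $w\times w$. For $w=1$ this is a net of lines, and for $L=2w$ it is a
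sponge of large plates.
\end{enumerate}

\stat{Theorem 1}{For the polycrystal with $p>1/2$ and any grain size $L$,
\be
\label{2}
c_pJ\le T_c\le3J\;.
\ee
For $T\le c_pJ$, one has $c_pJ/L\le\overline\Upsilon\le CJ/L$ along a sequence of
volumes tending to infinity.}

\stat{Theorem 2}{Let $p_c$ be the bond percolation threshold of $\mathbb Z^3$. For
the tubular net with $p>p_c$ and any $w$ and $L$,
\be
\label{3}
c_p\,J\,\frac wL\le T_c\le C\,J\,\frac wL\;.
\ee
For $T\le c_pJw/L$, one has $c_pJw/L^2\le\overline\Upsilon\le CJw/L^2$ along a
sequence of volumes tending to infinity. For $p<p_c$, one has $T_c=0$.}

Both lower bounds follow from one statement about general nets. Define the
{\it seam graph}, whose vertices are the seams. It has one bond for each face $Q$ of
the net and each corner $o$ of $Q$, and this bond joins the two seams of $Q$ meeting
at $o$. For a seam $e$, oriented along the positive axis, let $x_e$ be its site at
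distance $\lfloor w/2\rfloor$ from the initial corner.

Divide the torus into $N^3$ cubic {\it blocks} of side $Mw$. We say that a random net
is {\it connected with length} $\ell\ge M$ if the following holds, with distances
measured in block sides.

\begin{enumerate}[label=(\roman*)]
\item
Each block is declared open or closed. Its state is a function of those members of a
family of independent random variables that are located within distance $10$ of its
center. It is closed with probability at most $\ep_*$.
\item
Each open block $a$ has a chosen seam $e_a$. For adjacent open blocks $a,a'$, these
seams are joined by a self-avoiding path $\gamma_{aa'}$ of at most $\ell$ bonds of the
seam graph. The seams and the path lie within distance $10$ of both blocks.
\end{enumerate}

\stat{Theorem 3}{There is an absolute constant $\ep_*>0$ with the following property.
If the net is connected with length $\ell$, $N\ge C$, and $T\le cJ/\ell$, then for
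every $w$ and all blocks $a\ne a'$,
\be
\label{4}
\overline{G(x_{e_a},x_{e_{a'}})\,{\bf 1}\{a,a'\text{ open}\}}\ge c\,w^{-CT/J}\;,
\qquad
\overline\Upsilon\ge\frac{cJ}{\ell Mw}\;.
\ee}

The essential point is that the condition on $T$ does not involve $w$. Since $G\ge0$,
and a site equals $x_{e_a}$ for only a bounded number of blocks, Eq.~(\ref{4}) implies
$T_c\ge cJ/\ell$. Sections 3 to 8 prove Theorem 3, and there we assume
$\kp\ge C\ell$.

\section{Model of Gaussian currents}

A {\it flow} is a real function on oriented links that changes sign with the
orientation. Its divergence is the outflow from a site. For a real function $g$ on
oriented plaquettes, $\prt g$ is the flow in which $g_P$ circulates around each
plaquette $P$. The {\it winding} $m(j)$ of a flow $j$ is its flux through a fixed
plane normal to the first axis.

Put $\phi_q=I_q(\kp)/I_0(\kp)$, with $I_q$ the modified Bessel functions. The Fourier
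expansion of the Gibbs weight gives
\be
\label{5}
Z_\rho=\sum_{j\text{ integer},\ \dv j=\rho}\ \prod_l\phi_{j_l}\;,\qquad
G(x,y)=\frac{Z_{\dlt_x-\dlt_y}}{Z_0}\;,\qquad
\Upsilon=\frac T\Lambda\,\langle m^2\rangle\;,
\ee
where the last mean is taken with the weights of $Z_0$.

By the theorem of Hartman and Watson \cite{HW}, there is a probability measure $\nu$
on $(0,\infty)$ such that $\phi_q=\int e^{-tq^2/2}\,\nu(dt)$ for all integers $q$.
This representation was applied to the XY model in \cite{AHPS,DEG}. Given a number
$t_l$ on each link, put
$$
(j,j')=\sum_lt_l\,j_l\,j'_l\;,\qquad \|j\|^2=(j,j)\;,\qquad
Z_\rho(t)=\sum_{j\text{ integer},\ \dv j=\rho}e^{-\|j\|^2/2}\;.
$$
Then $G$ and $\langle m^2\rangle$ are the averages of their values at fixed $t$, under
the law proportional to $Z_0(t)\prod_l\nu(dt_l)$.

Call a link {\it weak} if $t_l>t_*\equiv\pi^2/2\kp$. The Gibbs weight of one link at
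the phase difference $\pi$ gives
$$
\frac{e^{-\kp}}{I_0(\kp)}=\int\vartheta(t)\,\nu(dt)\;,\qquad
\vartheta(t)=\sum_{q\in\mathbb Z}(-1)^qe^{-tq^2/2}\;.
$$
Jacobi's product formula shows that $\vartheta$ is positive and increasing. Poisson
summation gives $\vartheta(t_*)\ge c\sqrt\kp\,e^{-\kp}$, while
$I_0(\kp)\ge ce^{\kp}/\sqrt\kp$. Hence $\nu(t>t_*)\le Ce^{-\kp}$. Since $Z_0(t)$
decreases in each $t_l$, a link is weak with probability at most $Ce^{-\kp}$ even
conditionally on all the other $t$'s. We now fix $t$.

To relax the condition that the current is integer, attach a variable
$u_P\in\mathbb R/\mathbb Z$ to each plaquette. For a {\it weight} $W(u,j)$, that is, a
bounded continuous nonnegative function which is even under $(u,j)\to(-u,-j)$, define
\be
\label{6}
\cZ_\rho[W]=\int du\sum_{j-\prt u\text{ integer},\ \dv j=\rho}e^{-\|j\|^2/2}\,W(u,j)\;.
\ee
We start from $W=\prod_P\Delta(u_P)$, where $\Delta$ is a smooth, even, nonnegative
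approximation of the delta function, with unit integral. As $\Delta$ tends to the
delta function, $\cZ_\rho[W]$ tends to $Z_\rho(t)$.

At a later step we shall add further ``plaquettes'' $\alpha$. The boundary
$\prt\alpha$ of each is an integer flow with zero divergence and zero winding. Each
brings a variable $u_\alpha$ and a factor $\Delta'(u_\alpha)$, which leave
Eq.~(\ref{6}) unchanged in the limit where $\Delta'$ becomes the delta function. All
estimates below are uniform in $\Delta'$ and $\Delta$, so these limits are taken at
the end, in this order.

A pair $(g,\sigma)$ is called {\it admissible} if the flow $\sigma-\prt g$ is integer.
The translation $(u,j)\to(u+g,j+\sigma)$ then preserves the measure in Eq.~(\ref{6})
and changes $\rho$ by $\dv\sigma$.

\stat{Lemma 1}{Let $W$ be invariant under an admissible pair $(g,\sigma)$. Then
$$
\cZ_{\dv\sigma}[W]\ge e^{-\|\sigma\|^2/2}\,\cZ_0[W]\;.
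$$
If $\dv\sigma=0$ and $\sigma\neq0$, the normalized mean $E$ defined by $\cZ_0[W]$
satisfies
$$
E\,m^2\ge m(\sigma)^2/(e^{\|\sigma\|^2}-1)\;.
$$}

\prf Put $R=\exp\{-(\sigma,j)-\|\sigma\|^2/2\}$. The translation gives
$\cZ_{\dv\sigma}[W]=\cZ_0[WR]$. By evenness, $e^{-(\sigma,j)}$ can be replaced here by
$\cosh(\sigma,j)\ge1$.

If $\dv\sigma=0$, translating once and twice gives $ER=1$ and
$ER^2=e^{\|\sigma\|^2}$. Also $0=Em=E[(m+m(\sigma))R]$, so that
$m(\sigma)=-E[m(R-1)]$. The Schwarz inequality finishes the proof. This is the
Chapman-Robbins argument \cite{CR}. \fin

Thus our task is to replace the initial weight by weights having many invariances.

\section{Removal of vortices by trials}

\stat{Lemma 2}{Let $W=VW'$ be a product of two weights, and let $v=\prt g$. Suppose
that $W'$ is invariant under $(sg,sv)$ for all real $s$, and that
$V_s\equiv V(u+sg,j+sv)$ has period $1$ in $s$. Put
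\be
\label{7}
\overline V=\int_0^1V_s\,ds\;,\qquad
\dlt=2\sum_{q\ge1}\exp\left(-\frac{2\pi^2q^2}{\|v\|^2}\right)\;,
\ee
and assume $\dlt<1$. Then there is a weight $V^*\le2\dlt\,\overline V$, depending only
on the variables of $V$ and on the currents in the support of $v$, such that
\be
\label{8}
\cZ_\rho[VW']=(1-\dlt)\,\cZ_\rho[\,\overline VW']+\cZ_\rho[V^*W']
\ee
for every $\rho$. The identity also holds at each fixed winding.}

\prf If $v=0$, translation invariance gives the claim with $\dlt=0$ and $V^*=0$.
Otherwise let $\tau=(v,j)/\|v\|^2$, let $h$ be the centered Gaussian density with
variance $\|v\|^{-2}$, and put
$$
\widetilde V=\int_{\mathbb R}V_s\,h(s+\tau)\,ds\;.
$$
In $\cZ_\rho[V_s\,h(s+\tau)W']$, translate by $(-sg,-sv)$ and use
$$
e^{-\|j-sv\|^2/2}\,h(\tau)=e^{-\|j\|^2/2}\,h(\tau-s)\;.
$$
Integration over $s$ yields $\cZ_\rho[\widetilde VW']=\cZ_\rho[VW']$. The translation
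changes neither the divergence nor the winding.

By periodicity and Poisson summation,
$$
\widetilde V=\int_0^1V_s\Big\{1+2\sum_{q\ge1}e^{-2\pi^2q^2/\|v\|^2}
\cos2\pi q(s+\tau)\Big\}\,ds\;.
$$
So $|\widetilde V-\overline V|\le\dlt\,\overline V$, and we take
$V^*=\widetilde V-(1-\dlt)\overline V$. Both $\overline V$ and $\widetilde V$ are
even. \fin

We call the choice between the two terms of Eq.~(\ref{8}) a {\it trial}. The first
term is a {\it success}: its factor $\overline V$ has gained a continuous invariance,
which means that it carries no vortex charge. The second term is a {\it failure}. We
assign to the two outcomes probabilities proportional to their contributions at
$\rho=0$. Whatever has happened before, a failure then has probability at most $2\dlt$.

After a finite sequence of trials, each of which may depend on the earlier outcomes,
we obtain a random weight. The quantities $G$ and $\langle m^2\rangle$ are bounded
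below by the expectations of their values for this weight.

Each possible trial, and each link, will have a location and a bound on its
conditional probability of failing or of being weak. Decide each outcome with a
separate uniform random variable, and put a {\it mark} at the location when this
variable is below the bound. The marks are independent of each other and of the net,
and every failure or weak link is marked.

\section{Sparse regions of disorder}

This section describes a geometric procedure that will be used twice. It is a version
of the decomposition of sparse random sets known from the work of G\'acs \cite{Gacs}.
All balls $B(z,r)$ are Euclidean. Given $r_0\ge10$ and a length $d$ not exceeding the
side of the torus, put
$$
\lbd_k=2^{k+10}\;,\qquad R_k=\lbd_kr_k\;,\qquad r_{k+1}=10R_k\;,
$$
and let $K$ be the first $k$ with $R_k>d/1000$. Let $Y_k$ be a maximal $r_k$-separated
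set of points of the torus.

We start from a union $A_0$ of {\it active} balls. At a level $k<K$, a point
$z\in Y_k$ is a {\it center} if $A_k\cap B(z,5R_k)$ is nonempty and lies in
$B(z,8r_k)$. This intersection is its {\it cluster}. Two centers within distance
$4R_k$ have the same cluster. We keep one center for each cluster, so the kept centers
are more than $4R_k$ apart. Each of them undergoes a test.

\begin{enumerate}[label=(\roman*)]
\item
If the test is passed, the cluster is deleted from the active set, and $B(z,8r_k)$ is
declared an {\it obstacle} of level $k$.
\item
If the test is failed, the cluster is replaced by the active ball $B(z,R_k)$.
\end{enumerate}

The resulting active set is $A_{k+1}$. Note that every initial ball ends up inside an
obstacle or inside $A_K$.

Assume that a failure at $z$ requires an independent mark at $z$, of probability at
most $\ep\lbd_k^{-11}$. Assume also that $A_0$ is covered by the balls $B(y,r_0)$
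around the {\it $0$-bad} points $y\in Y_0$. Being $0$-bad has to be an event of
probability at most $\ep$, determined by independent variables located in $B(y,3r_0)$.

\stat{Lemma 3}{For small $\ep$ and $k\le K$, there are events ``$y\in Y_k$ is
$k$-bad'', determined by the variables in $B(y,3r_k)$ and of probability at most
$C\ep\lbd_k^{-8}$, such that the balls $B(y,r_k)$ around the $k$-bad points cover
$A_k$.}

\prf Call $y'\in Y_{k+1}$ bad if $B(y',2r_{k+1})$ contains a mark of level $k$, or two
$k$-bad points more than $7r_k$ apart.

Take a point of $A_{k+1}$. Either it is within $R_k$ of a mark, or it belongs to $A_k$
and to no cluster. In the second case, a $k$-bad point $y$ within $r_k$ of it is not a
center. Then $A_k$ meets $B(y,5R_k)\setminus B(y,8r_k)$, which supplies a second
$k$-bad point more than $7r_k$ away from $y$. In both cases these witnesses are within
$6R_k$ of the chosen point, so any $y'\in Y_{k+1}$ within $r_{k+1}$ of that point is
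bad.

The ball $B(y',2r_{k+1})$ holds at most $(41\lbd_k)^3$ points of $Y_k$, and the events
at two points more than $7r_k$ apart are independent. The maximal probabilities
$\ep_k$ therefore obey
$$
\ep_{k+1}\le41^3\,\ep\,\lbd_k^{-8}+41^6\,\lbd_k^6\,\ep_k^2\;.
$$
For small $\ep$, induction gives $\ep_k\le2^{80}\ep\lbd_k^{-8}$. \fin

Counting points gives two consequences.

\begin{enumerate}[label=(\alph*)]
\item
Call a point $x$ {\it clear} if, for every $k<K$, there is no $k$-bad point within
$102R_k$ of it. A given point is clear with probability at least $1-C\ep$. All centers
of level $k$ are then at least $100R_k$ away from it.
\item
A given ball of radius $r\ge d$ contains a $K$-bad point with probability at most
$C(r/d)^3\ep$. This is because $r_K>d/(1000\lbd_K)$.
\end{enumerate}

The obstacles can be shrunk to points with little distortion of space.

\stat{Lemma 4}{For $k\le K$ there is a $2$-Lipschitz map $\Phi_k$ of the torus,
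determined by the obstacles of levels $i<k$, which is constant on $B(z,15r_i)$ for each
such obstacle $B(z,8r_i)$. It satisfies $|\Phi_k(\zeta)-\zeta|\le r_k/100$, and
$|\Phi_k(\zeta)-\zeta|\le|\zeta-x|/100$ for every clear point $x$.}

\prf In the ball $B(z,R_i)$ around each obstacle of level $i$, define
$$
\varphi_i(z+\xi)=z+\frac{R_i}{R_i-16r_i}\left(1-\frac{16r_i}{|\xi|}\right)_+\xi\;,
$$
and let $\varphi_i$ be the identity elsewhere. These balls are disjoint. The map
$\varphi_i$ has Lipschitz constant $(1-16/\lbd_i)^{-1}$ and moves points by at most
$16r_i$. Put $\Phi_k=\varphi_{k-1}\circ\dots\circ\varphi_0$, with $\Phi_0$ the identity.

The product of the Lipschitz constants is less than $2$, and
$\sum_{i<k}16r_i\le r_k/100$. In particular, $\Phi_i$ sends $B(z,15r_i)$ into
$B(z,16r_i)$, which $\varphi_i$ sends to a point. Finally, $\varphi_i$ moves $\zeta$
only if $|\zeta-x|\ge99R_i$, hence by at most $|\zeta-x|/6\lbd_i$. Composing the maps
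gives the last bound. \fin

\section{Neutral clusters on boundaries}

We first go through the plaquettes in a fixed order. A plaquette $P$ is skipped if one
of its links is weak or belongs to a plaquette that has already failed. Otherwise we
apply Lemma 2 with $V=\Delta(u_P)$ and with $g$ equal to $1$ on $P$ and $0$ elsewhere.
Here $\overline V=1$ and $\|v\|^2\le4t_*$, so $\dlt\le Ce^{-\kp}$.

Let $A_0$ consist of the unit balls around the weak links and around the skipped or
failed plaquettes. Each nonconstant factor of the weight depends only on variables in
one of these balls, and $A_0$ lies within distance $3$ of the marks. We run the
procedure of Sec.~5 with $r_0=10$ and $d=w$, calling $y$ $0$-bad if $B(y,20)$ contains
a mark. It remains to specify the test.

Identify an oriented face $Q$ with the function equal to $1$ on its plaquettes. A
combination $S=\sum_QS_QQ$ of faces of the net is called {\it flat} for a center $z$ of
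level $k$ if $\prt S$ vanishes in $B(z,R_k)$. This ball meets at most $12$ faces, and
only finitely many arrangements of them are possible. Hence the flat combinations of
these faces have a basis of at most $12$ elements with bounded integer coefficients.

We maintain the following structure. Each nonconstant factor of the weight is assigned
to an active ball or to an obstacle, and it depends only on variables located there.
{\it The factor of an obstacle is invariant under $u\to u+S$ for every $S$ that is flat
for its center.}

Consider a center $z$ of level $k$, and let $V$ be the product of the factors of its
cluster. It depends only on variables in $B(z,8r_k)$. Let $\chi(\zeta)$ equal $1$ for
$|\zeta-z|\le10r_k$, vanish for $|\zeta-z|\ge R_k/4$, and be linear in $\ln|\zeta-z|$ in
between. For a basis element $S$, put
\be
\label{9}
g_P=\chi(\Phi_k(P))\,S_P\;,\qquad v=\prt g\;.
\ee
Both are supported in $B(z,R_k/2)$. Let us check the conditions of Lemma 2.

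\begin{enumerate}[label=(\roman*)]
\item
In $B(z,8r_k)$ we have $g=S$ and $v=0$. Since $S$ is integer, $V_s$ has period $1$.
\item
The other active balls and the other obstacles of level $k$ do not meet the supports of
$g$ and $v$.
\item
Suppose an obstacle $B(z',8r_i)$, with $i<k$, meets these supports. Then
$B(z',R_i)\subset B(z,R_k)$, so $S$ is flat for $z'$. By Lemma 4, on this obstacle $g$
is a constant multiple of $S$ and $v=0$. Its factor is therefore invariant.
\end{enumerate}

In particular, $v$ vanishes on all weak links. Since $\prt S=0$ in $B(z,R_k)$, the flow
$v$ involves only differences of $\chi\circ\Phi_k$ between neighboring plaquettes. Thus
$$
|v_l|\le\frac{C}{|l-z|\ln\lbd_k}\;.
$$
The net has at most $Cr^2$ links in a ball of radius $r$ when $1\le r\le w$. This is
where it matters that the defects are surfaces. Summation gives
\be
\label{10}
\|v\|^2\le\frac{C}{\kp\ln\lbd_k}\;,\qquad \dlt\le C\lbd_k^{-c\kp}\;.
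\ee

The test consists of trials for the basis elements, one after another, with $V$
replaced by $\overline V$ after each success. These averagings commute and do not
enlarge the set of variables of $V$. If all trials succeed, the resulting factor has the
invariance required of an obstacle. At the first failure we stop, and we assign $V^*$ to
the active ball $B(z,R_k)$.

By Eq.~(\ref{10}), Lemma 3 applies with
\be
\label{11}
\ep=Ce^{-c\kp}\;,
\ee
independently of $w$. For small $w$ one has $K=0$, and there are no obstacles.

\section{Flows avoiding obstacles}

We now turn a flow $X$ on the seam graph into a flow on the net that is spread over the
width of the faces. The energy of such a flow does not grow with $w$, except near point
sources.

\stat{Lemma 5}{Fix the outcome of Sec.~6. There is a linear map $X\mapsto s^0(X)$, from
flows on the seam graph to flows on the net, which sends integer flows to integer flows
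and has the following property. Let $\dv X=0$, or let $\dv X=\dlt_e-\dlt_{e'}$ with
$x_e$ and $x_{e'}$ clear. Then there is a function $g(X)$ on plaquettes such that, for
$\sigma(X)=s^0(X)+\prt g(X)$:
\begin{enumerate}[label=(\roman*)]
\item $s^0(X)$, $g(X)$, and $\sigma(X)$ are carried by the faces used by $X$;
\item $\dv\sigma(X)$ equals $0$ or $\dlt_{x_e}-\dlt_{x_{e'}}$, respectively;
\item on each obstacle, $\sigma(X)=0$ and $g(X)$ coincides with a flat combination;
\item $\sum_l\sigma_l^2\le C\sum_bX_b^2$, with $C(1+\ln w)$ added in the second case.
\end{enumerate}
On flows without divergence, $g(X)$ is linear in $X$.}

\prf Let $\Phi=\Phi_K$. It moves points by at most $w/10^4$. For a function $f$ on space,
write $f[Q]$ for the function $f(\Phi(P))$ on the plaquettes of a face $Q$, and $f[e]$
for the flow $f(\Phi(l))$ along a seam $e$. Let $\psi$ equal $1$ on $(-\infty,1/3]$,
vanish on $[2/3,\infty)$, and be linear in between. If $s$ is the coordinate of $\zeta$
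along $e$, counted from the initial corner, put
$$
f_e(\zeta)=\psi(s/w)\;,\qquad f_e^0(\zeta)={\bf 1}\{s<\lfloor w/2\rfloor\}\;,\qquad
h_e=(f_e-f_e^0)[e]\;.
$$
Let $o_e$ be the initial corner of $e$, and define $\mu_e$ by
$\dv f_e^0[e]=\dlt_{o_e}-\mu_e$. If $x_e$ is clear, Lemma 4 shows that $\Phi$ keeps each
link of $e$ on its own side of $x_e$, so $\mu_e=\dlt_{x_e}$.

Consider a bond $b=(Q,o)$. Let $e^+$ and $e^-$ be the seams by which $\prt Q$ leaves and
enters $o$, and direct $b$ from $e^+$ to $e^-$. Let $\eta_\pm\in\{1,-1\}$ be the
coefficients of $e^\pm$ in $\prt Q$. Put $f_\pm=f_{e^\pm}$ if $o$ is the initial corner
of $e^\pm$, and $f_\pm=1-f_{e^\pm}$ otherwise. Define
\be
\label{12}
s_b=\prt\big((f_+f_-)[Q]\big)-\eta_+f_+[e^+]-\eta_-f_-[e^-]\;.
\ee
This is a broad stream across $Q$ from $e^+$ to $e^-$. Define the integer flow $s_b^0$ by
the same formulas with $f^0$ in place of $f$, and put
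$g_b=(f_+f_--f_+^0f_-^0)[Q]$. For either position of the corner,
\be
\label{13}
\eta_\pm(f_\pm-f_\pm^0)=\pm(f_{e^\pm}-f^0_{e^\pm})\;.
\ee
From this and from the definition of $\mu_e$,
$$
s_b=s_b^0+\prt g_b-h_{e^+}+h_{e^-}\;,\qquad \dv s_b^0=\mu_{e^+}-\mu_{e^-}\;.
$$
Write $q_e=(\dv X)_e$ and $s^0(X)=\sum_bX_bs_b^0$. Then
\be
\label{14}
\sum_bX_bs_b=s^0(X)+\prt\sum_bX_bg_b-\sum_eq_eh_e\;,\qquad
\dv s^0(X)=\sum_eq_e\mu_e\;.
\ee

For bounded $w$ there are no obstacles and all size estimates are trivial, so in the
estimates we take $w$ large. Near $e^\pm$ we have $f_\mp=f_\mp^0=1$. Near the other two
seams of $Q$, both $f_+f_-$ and $f_+^0f_-^0$ vanish. Hence each value of $s_b$ is, up to
sign, a difference of one function with Lipschitz constant $C/w$ at the images under
$\Phi$ of two neighboring points. Therefore $|s_b|\le C/w$, the sum of $s_b^2$ over links
is at most $C$, and $s_b$ vanishes on obstacles.

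Take an obstacle with center $z$ and level $k$, and let $\zeta$ be its image under
$\Phi$. On this obstacle, $\sum_bX_bg_b$ coincides with
$$
S=\sum_bX_b\,(f_+f_--f_+^0f_-^0)(\zeta)\,Q_b\;,
$$
the sum running over the bonds whose face $Q_b$ meets $B(z,R_k)$. If a seam $e$ meets
this ball, then $\zeta$ is within $w/100$ of $e$. By Eq.~(\ref{13}), the coefficient of
$e$ in $\prt S$ is
\be
\label{15}
q_e\,(f_e-f_e^0)(\zeta)\;.
\ee
If $\dv X=0$, this vanishes, so $S$ is flat. The lemma then holds with
$g(X)=\sum_bX_bg_b$, because each link lies in a bounded number of faces.

If $q_e\neq0$, choose a face $Q_e$ that contains $e$ and is used by $X$, and orient it so
that $e$ enters $\prt Q_e$ with the plus sign. Let $\zeta_\parallel$ and $\zeta_\perp$ be
the coordinates of $\zeta-x_e$ along and across $e$ in the plane of $Q_e$. Put
$$
\Theta_e(\zeta)=(f_e-f_e^0)(\zeta)\,\psi(|\zeta_\perp|/|\zeta_\parallel|)\;,\qquad
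g(X)=\sum_bX_bg_b-\sum_eq_e\Theta_e[Q_e]\;,
$$
with $\Theta_e=0$ for $\zeta_\parallel=0$. By Eq.~(\ref{14}),
$$
\sigma(X)=\sum_bX_bs_b+\sum_eq_e\big(h_e-\prt\,\Theta_e[Q_e]\big)\;.
$$
The function $\Theta_e$ vanishes near the other seams of $Q_e$. It equals $f_e-f_e^0$ in
the cone $|\zeta_\perp|\le|\zeta_\parallel|/3$, and its gradient is at most
$C(\zeta_\parallel^2+\zeta_\perp^2)^{-1/2}$. Since $x_e$ is clear, $\Phi$ maps the links
of $e$ into this cone. Hence the flow $h_e-\prt\,\Theta_e[Q_e]$ is bounded by
$C/(1+|l-x_e|)$ and vanishes on obstacles. The sum of its squares is at most
$C(1+\ln w)$.

If $B(z,R_k)$ meets $e$, the image $\zeta$ of the obstacle also lies in the cone, because
$|z-x_e|\ge100R_k$. So the added term of $g(X)$ cancels the coefficient (\ref{15}).
Property (ii) follows from Eq.~(\ref{14}). \fin

By property (iii), the factors of all obstacles are invariant under $(g(X),\sigma(X))$.

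\section{Coherence of the whole sample}

There remain the vortices that pass through the holes of the net. In this section
distances are measured in block sides.

For an elementary square $\alpha$ of the lattice of blocks whose four blocks are open, let
$X_\alpha$ be the closed flow formed by the four paths $\gamma_{aa'}$ around it. Add
$\alpha$ as a new plaquette, with the boundary $\prt\alpha=s^0(X_\alpha)$ and the factor
$\Delta'(u_\alpha)$. This boundary is integer and closed. It lies in the ball of radius
$20$ around $\alpha$, so it has no winding.

Go through these plaquettes in a fixed order. Skip $\alpha$ if its ball meets $A_K$, or
meets the ball of a new plaquette that has already failed. Otherwise apply Lemma 2 with
$$
V=\Delta'(u_\alpha)\;,\qquad g=g(X_\alpha)+\alpha\;,\qquad v=\prt g=\sigma(X_\alpha)\;.
$$
The other factors are invariant, by Lemma 5 and the skipping rule, and $v$ avoids the weak
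links. Thus $\overline V=1$, $\|v\|^2\le C\ell/\kp$, and $\dlt\le Ce^{-c\kp/\ell}$.

Call {\it flaws} the closed blocks, the points of $A_K$, and the failed plaquettes
$\alpha$. Apart from the factors of obstacles, all nonconstant factors now depend only on
variables located within distance $50$ of flaws.

We run the procedure of Sec.~5 a second time, on the torus of blocks, with $r_0=1000$ and
$d=N$. The initial active balls have radius $100$ and are centered at the flaws, and every
test is declared passed. A point is $0$-bad if within distance $2r_0$ of it there is a
closed block, a $K$-bad point of the first run, or a marked plaquette $\alpha$. This event
is determined by independent variables within distance $3r_0$. By consequence (b) of
Lemma 3 and Eq.~(\ref{11}), its probability is at most
\be
\label{16}
C\left(\ep_*+M^3e^{-c\kp}+e^{-c\kp/\ell}\right)\;.
\ee
Since $M\le\ell$, this is as small as we wish when $\ep_*$ is small and $\kp/\ell$ is
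large.

Consequently, with probability at least $1/2$, all of the following hold. The second run
leaves no active set. The centers of two given blocks $a,a'$ are clear in the second run,
so these blocks are open. The sites $x_{e_a}$ and $x_{e_{a'}}$ are clear in the first run.
We work on this event. Let $\Psi$ be the final map of Lemma 4 for the second run. It is
constant on the ball of radius $100$ around each flaw.

Let ${\bf B}$ be a vector field on the continuous torus of side $N$, with integer fluxes
through the three coordinate planes. We use two choices.

\begin{enumerate}[label=(\roman*)]
\item
A field with $\dv{\bf B}=\dlt_a-\dlt_{a'}$ and
$|{\bf B}(\zeta)|\le C|\zeta-a|^{-2}+C|\zeta-a'|^{-2}$. One takes the Coulomb field of the
two charges and adds a constant field of order $N^{-2}$ to make the fluxes integer.
\item
The constant field $m_0/N^2$ along the first axis, with $m_0$ a positive integer.
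\end{enumerate}

In both cases ${\bf B}={\rm curl}\,{\bf A}$ outside Dirac strings, which carry integer
flux. Each bond $\beta$ of the lattice of blocks has a dual unit square $\beta^*$, and each
elementary square $\alpha$ has a dual unit segment $\alpha^*$. Choose the strings to miss
the finitely many curves $\Psi(\alpha^*)$, and define
\be
\label{17}
\hat X_\beta=\int_{\Psi(\beta^*)}{\bf B}\cdot d{\bf S}\;,\qquad
\hat u_\alpha=\int_{\Psi(\alpha^*)}{\bf A}\cdot d{\bf r}\;.
\ee
By the Stokes theorem, $\hat X$ differs from the lattice curl of $\hat u$ by an integer
flow. Both $\hat X$ and $\hat u$ vanish within distance $90$ of the flaws, where $\Psi$ is
constant.

In case (i), the last bound of Lemma 4 shows that the straight homotopy from the identity
to $\Psi$ never carries a dual square through $a$ or $a'$. Hence
$\dv\hat X=\dlt_a-\dlt_{a'}$. The same bound and the Lipschitz property give
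$$
|\hat X_\beta|\le C|\beta-a|^{-2}+C|\beta-a'|^{-2}\;,\qquad\sum_\beta\hat X_\beta^2\le C\;.
$$
In case (ii), $\hat X$ has no divergence, its winding is $m_0$, and
$\sum_\beta\hat X_\beta^2\le Cm_0^2/N$.

Put $X=\sum_\beta\hat X_\beta\gamma_\beta$. Each bond of the seam graph lies on a bounded
number of the paths, so $\sum_bX_b^2\le C\ell\sum_\beta\hat X_\beta^2$. The flow
$X-\sum_\alpha\hat u_\alpha X_\alpha$ is integer. Consider the pair
$$
g=g(X)+\sum_\alpha\hat u_\alpha\,\alpha\;,\qquad\sigma=\sigma(X)\;.
$$
It is admissible, since
$$
\sigma-\prt g=s^0\Big(X-\sum_\alpha\hat u_\alpha X_\alpha\Big)\;.
$$
It leaves the factors of obstacles invariant, by Lemma 5. It leaves the other factors
invariant because it vanishes within distance $50$ of flaws. For the same two reasons,
$\sigma$ avoids all weak links. So Lemma 1 applies.

In case (i), $\dv\sigma=\dlt_{x_{e_a}}-\dlt_{x_{e_{a'}}}$ and
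$\|\sigma\|^2\le C(\ell+\ln w)/\kp$. The average of $G$ is thus at least
$\frac12\exp\{-C(\ell+\ln w)/\kp\}$, which is the first bound in Eq.~(\ref{4}).

In case (ii), $\|\sigma\|^2\le C\ell m_0^2/\kp N$. Also $m(\sigma)=m_0$. Indeed, join the
center of each open block $a$ to $\mu_{e_a}$ by a local flow on the full lattice. Completed
by these flows, $s^0(\gamma_\beta)$ differs from the straight bond $\beta$ by a local closed
flow, which has no winding. The added flows cancel in the sum, as $\dv\hat X=0$.

Choose $m_0=\lfloor(\kp N/C\ell)^{1/2}\rfloor\ge1$, so that $\|\sigma\|^2\le1$. Lemma 1
gives $\overline{\langle m^2\rangle}\ge c\kp N/\ell$. With $\Lambda=NMw$, Eq.~(\ref{5})
yields the second bound in Eq.~(\ref{4}). Theorem 3 is proved.

\section{Polycrystals and tubular nets}

We use a standard property of supercritical bond percolation on $\mathbb Z^2$ and
$\mathbb Z^3$ \cite[Sec.~7.4]{Gr}. With probability tending to $1$ as $n\to\infty$, a box of
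side $2n$ contains a cluster crossing it in all directions, and no other cluster of the box
has diameter $n/2$ or more. Call such a box {\it good}. If two good boxes differ by a shift
of $n$ along an axis, their crossing clusters intersect, since each cluster crosses the
overlap.

\medskip\noindent{\it Lower bounds for the tubular net.} Take blocks of side $nL$. Declare a
block open if the box of side $2n$ centered on it, in the lattice of junctions, is good. Let
$e_a$ be a seam of a junction in its crossing cluster. For $p>p_c$, fix $n=n(p)$ so that a
block is closed with probability at most $\ep_*$. Each tube is traversed by at most $CL/w$
bonds of the seam graph. So the net is connected with $M=nL/w$ and $\ell=Cn^3L/w$, and
Theorem 3 gives the lower bounds of Theorem 2.

\medskip\noindent{\it Lower bounds for the polycrystal.} Consider one layer of grains normal
to an axis. Its faces parallel to this axis form a bond percolation on the square lattice,
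whose vertices are the seams parallel to the axis. This percolation is supercritical for
$p>1/2$.

Take blocks of $n^3$ grains, and the three layers through a central grain of each block.
Declare the block open if, in each of the three layers, the square of side $2n$ centered on
the block is good, and if any two of the three crossing clusters share a face.

The last condition also has probability tending to $1$. Two layers share a row of faces. By
the Harris inequality, a given face of this row lies in infinite clusters of both layers with
positive probability. By ergodicity along the row, such a face occurs within $n/4$ of the
center with probability tending to $1$. If both squares are good, this face belongs to both
crossing clusters.

Adjacent blocks have a layer in common, so their crossing clusters are joined. The net is
therefore connected with $M=n(p)$ and $\ell=Cn^2$, and Theorem 3 gives the lower bounds of
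Theorem 1.

\medskip\noindent{\it Upper bounds.} The mean-field bound \cite{Si} gives exponential decay of
$G$ for $T>3J$ on any subgraph of the cubic lattice. Spreading the twist uniformly over the
links shows that $\Upsilon$ is at most $J$ times the number of links per unit volume. This
number is at most $C/L$ for the polycrystal and $Cw/L^2$ for the tubular net. For $p<p_c$, the
average of $G$ is at most the connection probability, which decays exponentially \cite{Gr}. It
remains to prove the upper bound in Eq.~(\ref{3}).

By Ginibre's inequality \cite{Gi}, raising couplings can only increase $G(x,y)$. Make the
coupling infinite on the junctions, around each cross-section of each tube, and on the tubes
containing $x$ or $y$. Every other tube becomes a chain of $L-w$ links with dimensionless
coupling $4w\kp$, which we raise to $\kp'=\max(4w\kp,1/2)$. Integration over the chain leaves
the weight
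$$
1+2\sum_{q\ge1}\phi_q(\kp')^{L-w}\cos q\theta
$$
for the phase difference $\theta$ of its ends. A shift of the contour in the integral for
$I_q$ gives $\phi_q(\kp')\le\exp\{-sq+\kp'(\cosh s-1)\}$. With $s=1/2\kp'$, this yields
$\phi_q(\kp')\le e^{-q/4\kp'}$.

Suppose $C_1Jw/L\le T\le3J$. Then $(L-w)/\kp'\ge C_1/8$. For large $C_1$, the weight therefore
differs from $1$ by at most $1/20$. Write it as $19/20$ plus a nonnegative function not
exceeding $1/10$, and call the tube occupied when the second term is chosen. Given the other
choices, a tube is occupied with probability less than $1/9$. Junctions not joined by occupied
or infinitely coupled tubes are uncorrelated. Counting self-avoiding paths, each step of which
has at most $5$ continuations, gives exponential decay of $G$. Theorems 1 and 2 are proved.

\medskip

The power of $w$ in Eq.~(\ref{4}) cannot be dropped. The McBryan-Spencer bound \cite{MS}, with
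the imaginary shift $(c/\kp)\ln_+[w/(1+|\zeta-x|)]$, gives $G(x,y)\le Cw^{-cT/J}$ for
$|x-y|\ge w$ and $T\le J$. Thus the local order parameter decreases as a power of the grain
size, although the transition temperature stays of order $J$.

\section{Conclusion}

For the nets considered here, the expectation of Ref.~\cite{Yu} that connected regions of
disorder make a solid superfluid has become a theorem, with the temperature determined up to
constant factors. A polycrystal has off-diagonal order and a positive superfluid density below
a fixed temperature, however large its grains are. Widening the lines of a random net into
tubes raises the transition temperature in proportion to their width, from Shevchenko's value
$J/L$ to the planar scale $J$.

The results also show that the amount of disorder does not determine the transition. Let a
small fraction $f$ of all sites belong to the net. If these sites form grain boundaries, then
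$f$ is of order $1/L$, and $T_c$ is of order $J$. If they form lines, then $f$ is of order
$1/L^2$, and $T_c$ is of order $J\sqrt f$. A description of a heterophase solid therefore has to
retain the shape of the disordered regions as well as their weight.

The limits of the proof should be stated. The phase is a classical field, and the rigid crystal
with its defects is given, not derived from atomic interactions. The faces are aligned with a
cubic lattice. The constants are far from optimal, and it is not shown that $T_c$ approaches the
BKT temperature of a single boundary. For tubular nets the whole range above the percolation
threshold is covered. For the polycrystal, the connectivity required by Theorem 3 has been
verified only for $p>1/2$.

\end{document}
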